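\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\E}{\mathbf{E}}

\begin{document}

\title{A Lifting Lemma for Binary Matroids and a Disproof of the Critical Threshold Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chromatic threshold of a graph takes one of three values once its chromatic number is known. Geelen and Nelson conjectured that the critical threshold of a binary matroid of critical number $c$ likewise equals $1-i2^{-c}$ for some $i\in\{2,3,4\}$, and Luo developed a counting lemma for matroids in order to attack this conjecture. We show that the conjecture is false for every $c\geq 2$. In fact, every rational number in $[0,1)$ is the critical threshold of a single binary matroid. The main tool is a lifting lemma that converts dense subsets of a hypercube into dense matroids of large critical number. We also give a counterexample with eleven elements, prove the conjecture for the family $N_{\ell,c,1}$ left open by Luo, and characterize the matroids whose threshold is as large as their critical number allows.
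\end{abstract}

\section{Introduction}

All matroids considered here are simple and binary, so that a \emph{matroid} is a set $M$ of nonzero vectors in a finite vector space $V$ over $\FF_2$. We write $\langle X\rangle$ for the span of a set $X\subseteq V$ and $\mu(X)=|X|/|V|$ for its \emph{density}. The \emph{critical number} $\chi(M)$ is the least $c$ such that some linear map $V\to\FF_2^c$ vanishes nowhere on $M$. We say that $M$ \emph{contains} a matroid $N$ if some linear injection $\langle N\rangle\to V$ takes $N$ into $M$, and that $M$ is \emph{$N$-free} otherwise.

Two families of examples will appear throughout.
\begin{itemize}
\item The Bose-Burton geometry $\BB(\ell,c)=\FF_2^\ell\setminus\FF_2^{\ell-c}$. For $\ell=c$ this is the projective geometry $PG(c-1,2)$.
\item For $c\geq2$, $k\geq1$ and $\ell\geq c+k-1$, the matroid $N_{\ell,c,k}$ obtained from $\BB(\ell,c-1)$ by adding $k$ linearly independent vectors of the missing subspace $\FF_2^{\ell-c+1}$.
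\end{itemize}
Both have rank $\ell$ and critical number $c$.

\begin{defn}
The \emph{critical threshold} $\theta(N)$ is the infimum of those $\alpha>0$ for which the $N$-free matroids of density at least $\alpha$ have bounded critical number.
\end{defn}

It is customary to require that $M$ span $V$. This makes no difference to $\theta(N)$, since passing to the span preserves $\chi(M)$ and does not decrease the density.

\begin{conj}[Geelen, Nelson, {\cite[Conj~1.7]{GN}}]\label{conj:weak}
Every nonempty matroid $N$ satisfies $\theta(N)=1-i2^{-\chi(N)}$ for some $i\in\{2,3,4\}$.
\end{conj}

The conjecture is known for odd circuits \cite{GNodd,GN} and for projective geometries \cite{Tidor}. It was the motivation for the Counting Lemma of Luo \cite{Luo}, who verified it for $N_{\ell,2,1}$ and outlined an approach to $N_{\ell,c,1}$. That approach requires a certain polynomial factor to be regular, and was left incomplete for $c\geq3$.

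Our main result is that Conjecture~\ref{conj:weak} fails for every $c\geq2$, and that no discrete list of values can take the place of the conjectured one.

\begin{thm}\label{thm:main}
Let $c\geq2$, and let $\rho$ be a positive rational number with
\[1-2^{2-c}\leq\rho<1-2^{1-c}.\]
Then there is a matroid $N$ with $\chi(N)=c$ and $\theta(N)=\rho$.
\end{thm}

These intervals partition $[0,1)$, and matroids of critical number $1$ have threshold $0$. So every rational number in $[0,1)$ is a critical threshold.

The matroids in Theorem~\ref{thm:main} are large. Our second result concerns the explicit family $N_{\ell,c,k}$. In its notation, Conjecture~\ref{conj:weak} asserts that $\Delta\in\{0,\frac12,1\}$.

\begin{thm}\label{thm:family}
Define $\Delta=\Delta(\ell,c,k)$ by $\theta(N_{\ell,c,k})=1-2^{1-c}(1+\Delta)$.
\begin{enumerate}[(a)]
\item We have $\Delta\geq2^{-k}$, with equality for $k=1$. In particular,
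\[\theta(N_{\ell,c,1})=1-3\cdot2^{-c}\qquad\text{for all }\ell\geq c\geq2.\]
\item If $k\geq3$, then $\Delta\leq\frac7{16}$. Moreover $\Delta=O(2^{-k/16})$, with an absolute implied constant.
\end{enumerate}
\end{thm}

Thus the conjecture holds for $N_{\ell,c,k}$ when $k=1$ and fails whenever $k\geq3$. For instance, $N_{4,2,3}$ has rank $4$ and eleven elements, and its threshold lies in $[\frac9{32},\frac7{16}]$. We do not decide the case $k=2$.

Section~\ref{sec:back} reviews earlier work and states the results we quote. In Section~\ref{sec:tools} we prove our two tools: a counting lemma in which some elements have prescribed images, and the Lifting Lemma, from which all our new lower bounds come. Theorem~\ref{thm:family} is proved in Section~\ref{sec:basic} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Threshold Problems on Graphs and Matroids}\label{sec:back}

The chromatic threshold of a graph $H$ is defined like $\theta(N)$, with minimum degree in place of size and chromatic number in place of critical number. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM} proved that it is one of $\frac{r-3}{r-2}$, $\frac{2r-5}{2r-3}$, $\frac{r-2}{r-1}$ when $\chi(H)=r\geq3$, and determined which value occurs. More recently, Liu, Wu, Yang and Zhang \cite{LWYZ} studied a related threshold for single linear equations over large prime fields and characterized when it vanishes.

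For matroids, the starting point is the following theorem. The case $\chi(N)=1$ appears in \cite{BQ}.

\begin{thm}[Geometric Erd\H{o}s-Stone, \cite{GNES}]\label{thm:ES}
For a fixed nonempty matroid $N$, the largest density of an $N$-free matroid in $\FF_2^n$ tends to $1-2^{1-\chi(N)}$ as $n\to\infty$.
\end{thm}

In particular $\theta(N)\leq1-2^{1-\chi(N)}$. Modelling their prediction on \cite{ABGKM}, Geelen and Nelson also specified the value of $i$ in Conjecture~\ref{conj:weak}. We use the terminology of \cite{Luo}.

\begin{defn}
A matroid $N$ with $\chi(N)=c\geq2$ is \emph{$c$-near-independent} if there are subspaces $U\subset U'$ of $\langle N\rangle$, of codimensions $c-1$ and $c-2$, such that $N\cap U$ is linearly independent and each odd circuit of $N\cap U'$ has at least four elements outside $U$. (In this situation $\chi(N\cap U')=2$ automatically.)
\end{defn}

Set $i(N)=4$ if $N$ is $c$-near-independent. Set $i(N)=2$ if no subspace of codimension $c-1$ in $\langle N\rangle$ meets $N$ in a linearly independent set. In all other cases set $i(N)=3$.

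\begin{thm}[Geelen, Nelson, {\cite[Thm~5.4]{GN}}]\label{thm:GN}
If $\chi(N)=c\geq2$, then $\theta(N)\geq1-i(N)2^{-c}$.
\end{thm}

The precise conjecture \cite[Conj~5.2]{GN} is that equality always holds. Both of the cases $i(N)=3$ and $i(N)=4$ turn out to be false. The first contains the matroids $N_{\ell,c,k}$, and we will see that the second contains all the matroids constructed for Theorem~\ref{thm:main}. What does survive is the description of the matroids with the largest possible threshold (Corollary~\ref{cor:top}).

For Theorem~\ref{thm:family}(a) we need the structure of dense matroids containing no projective geometry.

\begin{thm}\label{thm:structure}
Let $c\geq2$ and let $M$ be $PG(c-1,2)$-free.
\begin{enumerate}[(a)]
\item (Govaerts, Storme \cite{GS}; see \cite[Thm~1.3]{Tidor}.) If $\mu(M)>1-\frac{11}{4}2^{-c}$, then $\chi(M)\leq c-1$.
\item (Tidor \cite[Thm~1.4]{Tidor}.) If $\mu(M)>1-3\cdot2^{-c}$, then $\chi(M)\leq c$.
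\end{enumerate}
\end{thm}

Luo's Counting Lemma enters through the next statement, which combines the Removal Lemma and the Doubling Lemma derived from it.

\begin{lem}[{\cite[Thm~4.1 and Cor~4.4]{Luo}}]\label{lem:removal}
Let $\ell\geq t\geq1$ and $\eta>0$, and let $n$ be sufficiently large. Every $\BB(\ell,t)$-free matroid in $\FF_2^n$ can be made $PG(t-1,2)$-free by deleting at most $\eta2^n$ elements.
\end{lem}

Finally, the exponential bound in Theorem~\ref{thm:family}(b) uses a result on hypercubes. A \emph{$d$-subcube} of $\FF_2^n$ is a coset of the span of $d$ standard basis vectors.

\begin{thm}[Ellis, Ivan, Leader, {\cite[Thm~7 and its proof]{EIL}}]\label{thm:EIL}
For all $n$ and $d$, some subset of $\FF_2^n$ of density $O(2^{-d/8})$ meets every $d$-subcube. The implied constant is absolute.
\end{thm}

\section{Counting and Lifting}\label{sec:tools}

We identify the vertices of a graph $G$ with the standard basis of $\FF_2^{V(G)}$, and an edge $ab$ with the vector $a+b$. For a tuple of vectors $h=(h_1,\dots,h_k)$, we write $\omega\cdot h=\sum_i\omega_ih_i$ for $\omega\in\FF_2^k$, and $F\cdot h=\{\omega\cdot h:\omega\in F\}$ for $F\subseteq\FF_2^k$.

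In our upper bounds, a large critical number is used through the inequality
\begin{equation}\label{eq:rank}
\chi(M)\leq\codim W+\dim\langle M\cap W\rangle,
\end{equation}
which holds for every subspace $W$.

\subsection{Regularity and Rooted Counting}

Fourier coefficients are normalized as averages. A set $Y\subseteq V$ is \emph{$\eps$-uniform} on a coset $x+W$ if all nontrivial Fourier coefficients of the function $w\mapsto1_Y(x+w)$ on $W$ have absolute value at most $\eps$.

\begin{thm}[Green, {\cite[Thm~2.1]{Green}}]\label{thm:green}
For each $\eps\in(0,\frac12)$ there is a $T$ with the following property. Every $Y\subseteq\FF_2^n$ is $\eps$-uniform on all but an $\eps$-fraction of the cosets of some subspace of codimension at most $T$.
\end{thm}

We will have to embed matroids some of whose elements are already placed, possibly in cosets where the host is sparse and irregular. The next lemma imposes no condition on these elements. Its proof is the usual graph counting argument, applied after contracting them.

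\begin{lem}[Rooted Counting Lemma]\label{lem:count}
Let $H$ be a graph with $s$ edges, and let $I$ be a matching whose contraction creates no parallel edges. Let $Y\subseteq V$, let $W$ be a subspace, and let $\kappa:V(H)\to V/W$. Suppose that for each edge $ab\notin I$, the set $Y$ is $\eps$-uniform and has relative density at least $\delta$ on $\kappa(a)+\kappa(b)$. For each $ab\in I$, fix any $h_{ab}\in\kappa(a)+\kappa(b)$.

Choose $p:V(H)\to V$ uniformly subject to $p(a)\in\kappa(a)$ for all $a$ and $p(a)+p(b)=h_{ab}$ for all $ab\in I$. Then, with probability at least $\delta^s-s\eps$, we have $p(a)+p(b)\in Y$ for every edge $ab\notin I$.
\end{lem}

\begin{proof}
Fix one such map $p_0$. Then $p(a)=p_0(a)+y_{[a]}$, where $[a]$ is the image of $a$ in $H/I$ and the variables $y_{[a]}$ are independent and uniform on $W$. The probability in question is $\E\prod_{ab\notin I}f_{ab}(y_{[a]}+y_{[b]})$, where $f_{ab}(w)=1_Y(p_0(a)+p_0(b)+w)$.

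Replace the factors by their means one at a time. Since $H/I$ is simple, no factor other than $f_{ab}$ depends on both $y_{[a]}$ and $y_{[b]}$. So, after the remaining variables are fixed, the error made in replacing $f_{ab}$ has the form
\[\E_{y,y'\in W}(f_{ab}-\E f_{ab})(y+y')\,u(y)u'(y')=\sum_{\xi\neq0}\widehat{f_{ab}}(\xi)\widehat u(\xi)\widehat{u'}(\xi)\]
with $|u|,|u'|\leq1$. This is at most $\eps$ in absolute value, by Cauchy-Schwarz and Parseval.
\end{proof}

\subsection{The Lifting Lemma}

The edge set of a bipartite graph has critical number $1$. We show that, for a suitable graph, it can be replaced by a set of arbitrarily large critical number, at almost no cost in the density of sets avoiding configurations spanned by a few edges.

\begin{thm}[Lifting Lemma]\label{thm:lift}
Let $C,g\geq3$ be integers and let $\eps\in(0,1)$. There are a bipartite graph $G$ of girth greater than $g$, a space $V$, and vectors $h_e\in V$ for $e\in E(G)$, with the following properties.
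\begin{enumerate}[(i)]
\item Any $g$ or fewer of the $h_e$ are linearly independent, and the matroid $S=\{h_e:e\in E(G)\}$ has $\chi(S)>C$.
\item For each $A_0\subseteq\FF_2^{V(G)}$ there is a set $A\subseteq V$ with $\mu(A)\geq(1-\eps)\mu(A_0)$ such that the following holds for all $k\leq g$, all distinct edges $e_1,\dots,e_k$ and all $F\subseteq\FF_2^k$. If $A$ contains a translate of $F\cdot(h_{e_1},\dots,h_{e_k})$, then $A_0$ contains a translate of $F\cdot(e_1,\dots,e_k)$.
\end{enumerate}
\end{thm}

The proof combines two known ideas. Vectors close to the all-ones vector were used by K\v{r}\'i\v{z} \cite{Kriz} and by Ruzsa in the study of recurrence, and random sets of such vectors underlie Theorem~\ref{thm:GN}. In those constructions a point is decoded by one majority vote. We have to decode many blocks at once, and majority votes would typically be nearly tied in some of them. We use instead random translates of a set with small boundary, as in the work of Kindler, O'Donnell, Rao and Wigderson \cite{KORW} on foams and of Alon and Klartag \cite{AK} on toric spines.

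\begin{proof}[Proof of Theorem~\ref{thm:lift}]
There is a $\gamma=\gamma(g)>0$ such that for all large $v$, some bipartite graph $G$ on $v$ vertices has girth greater than $g$ and at least $v^{1+\gamma}$ edges. (Delete the short cycles from a sparse random graph, as in \cite{Erdos}, and keep a largest cut.) Asymptotic notation refers to $v\to\infty$.

Put $n=\lceil(\log v)^2\rceil$ and $V=(\FF_2^n)^{V(G)}$, so that a vector of $V$ has one \emph{block} for each vertex. Let $|x|$ denote Hamming weight. For $y\in\FF_2^{V(G)}$, let $\bar y\in V$ be obtained by repeating each coordinate $n$ times, and let $D$ be the subspace of all such vectors.

\emph{Step 1: The vectors $h_e$.} Let $Z\subseteq\FF_2^n$ consist of the vectors with at most $C$ zero coordinates, so $|Z|\leq(n+1)^C$. For an edge $e=ab$ and $z\in\FF_2^n$, let $h(e,z)$ equal $z$ in blocks $a$ and $b$ and zero elsewhere. Put $h_e=h(e,z_e)$, where the $z_e\in Z$ are independent and uniform.

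Fix a linear map $\lambda:V\to\FF_2^C$. For each $e$, the linear map $z\mapsto\lambda(h(e,z))$ has rank at most $C$. The image of the all-ones vector is therefore a sum of the images of at most $C$ basis vectors, so the kernel meets $Z$. Hence $\lambda$ vanishes nowhere on $S$ with probability at most $\exp(-v^{1+\gamma}/(n+1)^C)$. There are only $2^{Cnv}$ maps $\lambda$, so for large $v$ we can fix the $z_e$ with $\chi(S)>C$.

A nonempty set of at most $g$ edges is a forest, and the sum of the corresponding $h_e$ is nonzero in the block of any leaf. This proves (i).

\emph{Step 2: A set with small boundary.} Put $s=2Cg$. Fix $t>0$ so small that $\Lambda=\frac{1+2t}{1-2t}$ satisfies $\Lambda^{-s}>1-\eps$, and let $r=\lfloor(\frac12-t)nv\rfloor$. Write $B_j=\{x\in V:|x|\leq j\}$, and define
\[B=\{x\in B_r:\text{every block of $x$ has weight less than }n/2-s\},\qquad B^+=B_{r+s}.\]
For each fixed $i\in\ZZ$ we have $\binom{nv}{r+i}/\binom{nv}{r}\to\Lambda^i$. Therefore
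\[\limsup\frac{|B^+|}{|B_r|}\leq1+\frac{\Lambda+\dots+\Lambda^s}{\sum_{i\geq0}\Lambda^{-i}}=\Lambda^s.\]
In a uniformly random vector of a given weight $j\leq r$, the weight of a block is hypergeometric with mean at most $(\frac12-t)n$. By Hoeffding's inequality \cite{Hoeffding}, it is at least $n/2-s$ with probability at most $\exp(-2(tn-s)^2/n)=o(1/v)$. So $|B|=(1-o(1))|B_r|$, and for large $v$ we have $|B|\geq(1-\eps)|B^+|$.

If $b,b'\in B$ and $y\neq0$, then some block of $b+b'+\bar y$ has weight greater than $2s$. Thus
\begin{equation}\label{eq:sep}
b,b'\in B\text{ and }|b+b'+\bar y|\leq s\quad\Longrightarrow\quad y=0.
\end{equation}
In particular, the translates of $B$ by elements of $D$ are disjoint.

\emph{Step 3: Decoding.} Order $V$ uniformly at random, and let $p(x)$ be the first element of $x+B^++D$. Let
\[V_0=\{x\in V:x+p(x)\in B+D\}.\]
For each $x$, the vector $x+p(x)$ is uniform on $B^++D$, so $x\in V_0$ with probability $|B||D|/|B^++D|\geq1-\eps$. Fix an order for which $\mu(V_0)\geq1-\eps$.

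Each $x\in V_0$ can be written uniquely as $p(x)+b+\bar y$ with $b\in B$, and we set $\Psi(x)=y$. Since $p(x+\bar y)=p(x)$ for every $y$, the set $V_0$ is $D$-invariant and $\Psi(x+\bar y)=\Psi(x)+y$. So the fibres of $\Psi$ have equal size, and $A=\Psi^{-1}(A_0)$ has density at least $(1-\eps)\mu(A_0)$.

Suppose that $x,x'\in V_0$ and $|x+x'+\bar y|\leq s$. Then $p(x)\in x'+B^++D$, so $p(x')$ comes no later than $p(x)$. By symmetry $p(x)=p(x')$, and now \eqref{eq:sep} gives $\Psi(x)+\Psi(x')=y$.

Write $h=(h_{e_1},\dots,h_{e_k})$ and $e=(e_1,\dots,e_k)$. For every $\omega$, the vectors $\omega\cdot h$ and $\overline{\omega\cdot e}$ differ in at most $2Ck\leq s$ coordinates. So if $x+F\cdot h\subseteq A$, then $\Psi(x+\omega\cdot h)+\omega\cdot e$ takes the same value $x_0$ for all $\omega\in F$. Hence $x_0+F\cdot e\subseteq A_0$, proving (ii).
\end{proof}

\section{Basic Applications}\label{sec:basic}

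For a bipartite graph $G$ with parts $V_1,V_2$ and $x\in\FF_2^{V(G)}$, let $w_j(x)$ denote the number of nonzero coordinates of $x$ in $V_j$.

\subsection{Counterexamples among the Matroids \texorpdfstring{$N_{\ell,c,k}$}{N(l,c,k)}}

\begin{proof}[Proof of Theorem~\ref{thm:family}(b)]
Let $k\geq3$, and apply the Lifting Lemma with $g=k+1$. Suppose that $A_0\subseteq\FF_2^{V(G)}$ has density at least $1-\tau$ and contains no coset of the span of $k$ distinct edges. Let $A$ be its lift, fix a nonzero $y_0\in\FF_2^{c-1}$, and put
\[M=(S\times\{0\})\cup(A\times\{y_0\})\cup\big(V\times(\FF_2^{c-1}\setminus\{0,y_0\})\big).\]
Then $\chi(M)>C$ and $\mu(M)\geq1-2^{1-c}(1+\tau+\eps)$.

We claim that $M$ is $N_{\ell,c,k}$-free. Otherwise, let $\lambda:\FF_2^\ell\to\FF_2^{c-1}$ be the second component of an embedding, and let $U=\FF_2^{\ell-c+1}$ be the subspace missing from $\BB(\ell,c-1)$. We have $\dim\ker\lambda\geq\ell-c+1\geq3$. If $\ker\lambda\not\subseteq U$, then $\ker\lambda\setminus U$ contains an affine plane, which gives four distinct elements of $S$ with sum zero. This is impossible, so $\ker\lambda=U$ and $\lambda$ is onto. The $k$ added vectors now map into $S\times\{0\}$, and the whole coset $\lambda^{-1}(y_0)$ of $U$ maps into $A\times\{y_0\}$. So $A$ contains a coset of the span of $k$ elements of $S$, contrary to the choice of $A_0$.

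As $C$ and $\eps$ are arbitrary, it suffices to find $A_0$ with $\tau=\frac7{16}$, and with $\tau=O(2^{-k/16})$.

For the first bound, consider the quadratic forms over $\FF_2$ given by
\[q_1(x)=\binom{w_1(x)}2,\qquad q_2(x)=\binom{w_2(x)}2,\qquad q_3(x)=\sum_{ab\in E(G)}x_ax_b,\]
and their polar forms $\beta_j(u,u')=q_j(u+u')+q_j(u)+q_j(u')$. The values of $(q_1,q_2,q_3)$ split the points with $w_1$ even into eight classes. Let $A_0$ consist of a largest class together with all points with $w_1$ odd, so that $\mu(A_0)\geq\frac9{16}$.

Suppose that $A_0$ contains a coset of the span of three edges $e_1,e_2,e_3$. Put $u=e_1+e_2$ and $u'=e_1+e_3$. Each edge changes the parity of $w_1$, so all three forms are constant on some coset of $\langle u,u'\rangle$. The sum of $q_j$ over this coset is $\beta_j(u,u')$, which must therefore vanish for every $j$. If the three edges have distinct ends in $V_j$, where $j\in\{1,2\}$, then $\beta_j(u,u')=1$. Otherwise we can relabel so that $e_1=ab$, $e_2=ab'$ and $e_3=a'b$. Then $\beta_3(u,u')$ is the parity of the number of edges between $\{a,a'\}$ and $\{b,b'\}$. This number is $3$, because $G$ has no $4$-cycle. Both cases are contradictory, so $A_0$ is as required.

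For the second bound, let $d=\lceil k/2\rceil$. By Theorem~\ref{thm:EIL} there are sets $X_j\subseteq\FF_2^{V_j}$ of density $O(2^{-k/16})$ meeting every $d$-subcube. Let $A_0$ be the product of their complements. Any $k$ edges of $G$ form a forest with more than $k$ vertices, so some $d$ of them have distinct ends in one part $V_j$. The projection to $\FF_2^{V_j}$ of a coset of their span is a $d$-subcube, and so meets $X_j$.
\end{proof}

\subsection{An Upper Bound and the Case \texorpdfstring{$N_{\ell,c,1}$}{N(l,c,1)}}

As in \cite{Tidor} and \cite{Luo}, we intersect $M$ with its translates by chosen elements. We choose these elements to annihilate the large Fourier coefficients of $M$, and only afterwards apply Theorem~\ref{thm:structure}. This order of steps avoids the regularity problem met in \cite[Section~5.2]{Luo}.

\begin{proof}[Proof of Theorem~\ref{thm:family}(a)]
Fix $\delta>0$ and put $\eta=2^{-c-3}\delta$. Suppose that $M\subseteq V=\FF_2^n$ is $N_{\ell,c,k}$-free, that
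\[\mu(M)\geq1-2^{1-c}(1+2^{-k})+\delta,\]
and that $\chi(M)$, and hence $n$, is sufficiently large. We derive a contradiction.

Let $W_0$ be the common kernel of the $\xi$ with $|\widehat{1_M}(\xi)|\geq\eta$. By Parseval, $\codim W_0\leq\eta^{-2}$. So by \eqref{eq:rank} there are linearly independent $h_1,\dots,h_k\in M\cap W_0$. Let $U$ be their span, and let $M_U=\{x:x+U\subseteq M\}$. The matroid $M_U/U$ in $V/U$ is $\BB(\ell-k,c-1)$-free, since the preimage of a copy, together with $h_1,\dots,h_k$, would be a copy of $N_{\ell,c,k}$.

We first find a subspace $W$ such that
\begin{equation}\label{eq:W}
\codim W\leq c,\qquad\mu(M\cap W)\leq2\eta,\qquad\codim(W+W_0)\leq c-1.
\end{equation}
Since $\BB(\ell,c)$ contains $N_{\ell,c,k}$, Lemma~\ref{lem:removal} gives a $PG(c-1,2)$-free set $M'\subseteq M$ with $\mu(M\setminus M')\leq\eta$.

\emph{Case 1}: $k\geq2$. Here $\mu(M')>1-\frac52 2^{-c}$. By Theorem~\ref{thm:structure}(a), some subspace $W$ of codimension at most $c-1$ avoids $M'$, and \eqref{eq:W} holds.

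\emph{Case 2}: $k=1$. By Lemma~\ref{lem:removal} in $V/U$, there is a union $X$ of cosets of $U$ with $\mu(X)\leq\eta$ such that $(M_U\setminus X)/U$ is $PG(c-2,2)$-free. Put $M''=(M'\setminus X)\cup\{h_1\}$. A copy of $PG(c-1,2)$ in $M''$ would have to contain $h_1$. Its other elements would then lie in $M_U\setminus X$ and project onto a copy of $PG(c-2,2)$. So $M''$ is $PG(c-1,2)$-free, and $\mu(M'')>1-3\cdot2^{-c}$. By Theorem~\ref{thm:structure}(b), some subspace $W$ of codimension at most $c$ avoids $M''$. Since $h_1\in W_0\setminus W$, we again have \eqref{eq:W}.

Now put $W_1=W+W_0$. The relative density of $M$ in $W$ is $\sum_{\xi\in W^\perp}\widehat{1_M}(\xi)$, and similarly for $W_1$. Passing from $W^\perp$ to $W_1^\perp=W^\perp\cap W_0^\perp$ discards at most $2^c$ terms, each less than $\eta$ in absolute value. So the relative density of $M$ in $W_1$ is at most $3\cdot2^c\eta\leq\delta/2$. Hence $Y=V\setminus(M\cup W_1)$ satisfies
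\[\mu(Y)\leq2^{1-c}(1+2^{-k})-\mu(W_1)-\delta/2.\]
As $U\subseteq W_1$, the complement of $M_U$ lies in $W_1\cup(Y+U)$. Using $\mu(W_1)\geq2^{1-c}$, we get
\[1-\mu(M_U)\leq\mu(W_1)+2^k\mu(Y)\leq2^{2-c}-\delta.\]
For large $n$, this contradicts Theorem~\ref{thm:ES} applied to $M_U/U$. Thus $\Delta\geq2^{-k}$.

Finally, $N_{\ell,c,1}$ contains $PG(c-1,2)$, whose threshold is at least $1-3\cdot2^{-c}$ by Theorem~\ref{thm:GN}. This gives equality for $k=1$.
\end{proof}

\begin{cor}\label{cor:top}
Let $\chi(N)=c\geq2$. Then $\theta(N)=1-2^{1-c}$ if and only if $i(N)=2$.
\end{cor}

\begin{proof}
If $i(N)=2$, use Theorems~\ref{thm:ES} and~\ref{thm:GN}. Otherwise $N$ is contained in some $N_{\ell,c,k}$, and $\theta(N)\leq\theta(N_{\ell,c,k})<1-2^{1-c}$.
\end{proof}

\section{Realizing Every Rational Threshold}\label{sec:main}

Fix $c$ and $\rho$ as in Theorem~\ref{thm:main}, and let
\[\alpha=\frac{\rho}{1-2^{1-c}}\in(0,1).\]
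We first find a finite list of configurations, one of which is forced as soon as the density exceeds $\alpha$. We then build a single matroid that can be embedded using any one member of the list.

\subsection{Configurations Forced at a Given Density}

For a finite set $J$ of coordinates, let $E_J$ be the space of vectors of even weight supported on $J$. We write $[K]=\{1,\dots,K\}$.

\begin{defn}
A \emph{template of order $K$} is a family $\cF$ of nonempty subsets of $E_{[K]}$. A tuple $h$ of $K$ distinct vectors \emph{carries $\cF$ in $A$} if $A$ contains a translate of $F\cdot h$ for each $F\in\cF$. The translations may be different for different $F$.
\end{defn}

\begin{prop}\label{prop:templates}
There are an integer $K\geq4$ and a set $\cT$ of templates of order $K$ with the following properties.
\begin{enumerate}[(a)]
\item For every bipartite graph $G$ there is a set $A_0\subseteq\FF_2^{V(G)}$ with $\mu(A_0)\geq\alpha$ in which no tuple of edges carries a member of $\cT$.
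\item For every $\delta>0$ there is an $m$ such that, whenever $B\subseteq\FF_2^m$ and $\mu(B)\geq\alpha+\delta$, some tuple of standard basis vectors carries a member of $\cT$ in $B$.
\end{enumerate}
\end{prop}

It is essential here that $\cT$ does not depend on $\delta$.

Let $P$ be the denominator of $\alpha$. For $Q\in\{P,2P^2\}$, let $R_Q=\{0,1,\dots,\alpha Q-1\}\subseteq\ZZ/Q\ZZ$. Call a map $\phi:E_J\to\ZZ/Q\ZZ$ \emph{admissible} if
\[\phi(\omega)=t+\frac12\sum_{i\in J}a_i\omega_i\pmod Q,\]
where the $\omega_i$ are read as integers in $\{0,1\}$, $t$ is an integer, and the $a_i$ are integers coprime to $2P$. The sum is even because $\omega$ has even weight. Translating $\omega$ by an element of $E_J$ changes only $t$ and the signs of the $a_i$, so it preserves admissibility. A \emph{stripe} in $E_J$ is a set $\phi^{-1}(R_Q)$ with $\phi$ admissible, for either value of $Q$.

Admissible maps are nearly equidistributed. Indeed, if $j\not\equiv0\pmod Q$, then no $ja_i$ is divisible by $Q$. Writing the indicator function of $E_J$ as $\frac12(1+(-1)^{|\omega|})$ gives
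\[\Big|\E_{\omega\in E_J}e^{2\pi\mathrm{i}j\phi(\omega)/Q}\Big|\leq\prod_{i\in J}\Big|\cos\frac{\pi ja_i}{2Q}\Big|+\prod_{i\in J}\Big|\sin\frac{\pi ja_i}{2Q}\Big|\leq2\Big(\cos\frac{\pi}{2Q}\Big)^{|J|}.\]
Put $\eta=2^{-64P^4}/5$ and $\zeta=\eta/8$. By Fourier inversion we can fix $d$ such that, when $|J|=d$, every admissible $\phi$ satisfies
\begin{equation}\label{eq:balanced}
1-\frac\zeta2\leq\frac{Q\,|\phi^{-1}(t)|}{|E_J|}\leq1+\frac\zeta2\qquad\text{for all }t\in\ZZ/Q\ZZ.
\end{equation}

Let $K=(3d)^2$. Form a template by choosing, for each $J\subseteq[K]$ of size $3d$, a set $F_J\subseteq E_J$ that is contained in no stripe of $E_J$. Let $\cT$ be the set of all templates obtained in this way.

\begin{proof}[Proof of Proposition~\ref{prop:templates}(a)]
Put $w=w_1+2Pw_2$. Let $A_0$ be the set of $x$ for which the residue of $w(x)+t_0$ modulo $4P^2$ lies in $[0,4\alpha P^2)$. By averaging, we can choose the integer $t_0$ so that $\mu(A_0)\geq\alpha$.

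Let $e=(e_1,\dots,e_K)$ be a tuple of distinct edges. By K\H{o}nig's edge-coloring theorem, some $J\subseteq[K]$ of size $3d$ indexes a matching or a star. It suffices to show that $\{\omega\in E_J:x+\omega\cdot e\in A_0\}$ is a stripe for every $x$, since it then cannot contain $F_J$.

The center of a star cancels in a sum of an even number of its edges. So for $\omega\in E_J$ we have
\[w(x+\omega\cdot e)=w(x)+\sum_{i\in J}a_i\omega_i,\]
where $a_i=\pm1\pm2P$ for a matching, $a_i=\pm1$ for a star centered in $V_2$, and $a_i=\pm2P$ for a star centered in $V_1$. In the first two cases, dividing $w+t_0$ by $2$ and rounding down exhibits a stripe with $Q=2P^2$. In the third, dividing by $4P$ and rounding down exhibits a stripe with $Q=P$.
\end{proof}

For part (b), averaging over stripes would only bound the density by $\alpha+\zeta$. To remove this error, we show that any gain over $\alpha$ is outweighed by the loss in the places where $B$ does not nearly fill a stripe.

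\begin{proof}[Proof of Proposition~\ref{prop:templates}(b)]
Fix $L\geq2$ with $\zeta^{L-1}<\delta$. Let $m$ be large, and suppose that no tuple of basis vectors carries a member of $\cT$ in $B$. We show that $\mu(B)\leq\alpha+\zeta^{L-1}$.

Call a set $J\subseteq[m]$ of size $3d$ \emph{tame} if $\{\omega\in E_J:x+\omega\in B\}$ is contained in a stripe for every $x$. By assumption, every $K$-subset of $[m]$ has a tame subset. By Ramsey's theorem there are disjoint $d$-sets $J_0,\dots,J_L$, any three of which have tame union. Write $\Gamma_i=E_{J_i}$. For each $x$ and distinct $i,j\in[L]$, there are then admissible maps $\phi,\phi',\phi''$ on $\Gamma_0,\Gamma_i,\Gamma_j$, with a common modulus $Q$, such that for $u\in\Gamma_0$, $u'\in\Gamma_i$ and $u''\in\Gamma_j$,
\begin{equation}\label{eq:three}
x+u+u'+u''\in B\quad\Longrightarrow\quad\phi(u)+\phi'(u')+\phi''(u'')\in R_Q.
\end{equation}

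\emph{Step 1: Recovering the local structure.} Call $\Pi_i(x)=x+\Gamma_0+\Gamma_i$ a \emph{sheet}. A \emph{band} in this sheet is a set
\[\{x+u+u':\phi(u)+\phi'(u')\in R_Q\},\]
where $\phi,\phi'$ are admissible with modulus $Q$. This notion does not depend on the choice of $x$ within the sheet. By \eqref{eq:balanced}, a band has relative density at most $\alpha+\eta$. Call a sheet \emph{full} if $B$ has relative density at least $\alpha-\eta$ on it.

We claim that if $\Pi$ is full, then exactly one band contains $B\cap\Pi$. At least one does, by \eqref{eq:three}. If two do, their symmetric difference has relative density at most $4\eta<2^{-64P^4}$. Now, for $\omega\in\{0,1\}^{J_0\cup J_i}$, membership of $x+\omega$ in this symmetric difference is determined by two parities and two linear forms modulo $4P^2$. It is thus determined by a sum $\sum_l\omega_lg_l$ in an abelian group of order $64P^4$. For uniform $\omega$, such a sum takes each of its values with probability at least $2^{-64P^4}$. To see this, add the terms one at a time. A term that does not enlarge the support does not decrease the least positive probability, and a term that enlarges the support at worst halves it. So the symmetric difference is empty, as claimed.

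\emph{Step 2: Balancing weights.} For $i\in[L]$ we define functions $f_i,\psi_i$ on $\FF_2^m$. Both vanish at $x$ if $\Pi_i(x)$ is not full. Otherwise let $\Sigma$ be the band from Step 1, and put $f_i(x)=1_\Sigma(x)-\alpha$. Call $y,y'\in x+\Gamma_i$ equivalent if $1_\Sigma(y+u)=1_\Sigma(y'+u)$ for all $u\in\Gamma_0$, and put
\[\psi_i(x)=1-\frac{\text{size of a smallest equivalence class}}{\text{size of the class of }x}.\]
In any representation of $\Sigma$ by maps $\phi,\phi'$, the classes correspond exactly to the fibres of $\phi'$. This is because $\phi$ is onto and no nonzero translation preserves $R_Q$. So $0\leq\psi_i\leq\zeta$, by \eqref{eq:balanced}. The weight $1-\psi_i$ gives each of the $Q$ classes the same total, and exactly $\alpha Q$ of them lie in $\Sigma$. Hence, for every $x$,
\begin{equation}\label{eq:zero}
\E_{u\in\Gamma_i}\big[(1-\psi_i(x+u))f_i(x+u)\big]=0.
\end{equation}

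By uniqueness, the band of any full sheet inside $x+\Gamma_0+\Gamma_i+\Gamma_j$ can be read off from \eqref{eq:three}. This has two consequences for $i\neq j$.
\begin{enumerate}[(1)]
\item If $\Pi_i(x)$ and $\Pi_j(x)$ are full, then $f_i(x)=f_j(x)$. Both are determined by whether $\phi(0)+\phi'(0)+\phi''(0)\in R_Q$.
\item If $u\in\Gamma_j$ and both $\Pi_i(x)$ and $\Pi_i(x+u)$ are full, then $\psi_i(x)=\psi_i(x+u)$. Both are computed from the fibres of the same map $\phi'$.
\end{enumerate}

\emph{Step 3: Comparing gains and losses.} Let $b_i$ be the probability that $\Pi_i(x)$ is not full, for uniform $x$. Relabel $J_1,\dots,J_L$ so that $b=b_1$ is the largest of these. Put
\[\pi_j=\psi_1\cdots\psi_j,\qquad\sigma_j=\E[\pi_{j-1}f_j],\]
with $\pi_0=1$. On each full sheet $\Pi_1(x)$ we have $1_B-\alpha\leq f_1$. On each of the other sheets $\Pi_1(x)$, the mean of $1_B-\alpha$ is less than $-\eta$. So
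\begin{equation}\label{eq:loss}
\mu(B)-\alpha\leq\sigma_1-\eta b.
\end{equation}
For $1\leq j<L$ we have
\[\sigma_j-\sigma_{j+1}=\E[\pi_{j-1}(1-\psi_j)f_j]+\E[\pi_j(f_j-f_{j+1})].\]
By (1), the second term is at most $2b\zeta^j$. By \eqref{eq:zero}, the first equals
\[\E_x\E_{u\in\Gamma_j}\Big[\big(\pi_{j-1}(x+u)-\pi_{j-1}(x)\big)(1-\psi_j(x+u))f_j(x+u)\Big],\]
which by (2) is at most $2(j-1)b\zeta^{j-1}$. Summing over $j$ and using $\sigma_L\leq\zeta^{L-1}$, we obtain
\[\sigma_1\leq\zeta^{L-1}+2b\sum_{j\geq1}(j+1)\zeta^j\leq\zeta^{L-1}+8\zeta b=\zeta^{L-1}+\eta b.\]
Together with \eqref{eq:loss}, this completes the proof.
\end{proof}

\subsection{The Construction}

Put $q=2^{c-1}$. Let $G_0$ be the join of $K_{q-2}$ with an odd cycle of length at least $|\cT|$. Then $G_0$ has chromatic number $q+1$, and deleting any one edge makes it $q$-colorable. Assign a template $\cF_e\in\cT$ to each edge $e$ of $G_0$, using every member of $\cT$ at least once.

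Build a graph $H$ as follows. Start with the vertices of $G_0$ and no edges. For each edge $e=ab$ of $G_0$ and each $i\in[K]$, add new vertices $a_{e,i}$ and $b_{e,i}$, called \emph{clones} of $a$ and $b$, and join them by a \emph{root edge} $r_{e,i}$. For each clone, add a new copy of $K_{q-1}$ joined completely to the clone and to its original. The root edges form a matching whose contraction creates no parallel edges. Write $r_e=(r_{e,1},\dots,r_{e,K})$.

In any $q$-coloring of $H$ that is proper on the non-root edges, each clone has the color of its original. Conversely, any coloring of $V(G_0)$ from a palette of at least $q$ colors has an extension to $H$ that is proper on the non-root edges and gives each clone the color of its original. We call this a \emph{standard extension}.

Enlarge $\FF_2^{V(H)}$ by a new basis vector $x_{e,F}$ for each $e\in E(G_0)$ and $F\in\cF_e$. The \emph{ordinary elements} are the non-root edges of $H$ and the points of the sets $x_{e,F}+F\cdot r_e$. For each ordinary element $z$, add $c+1$ further basis vectors, and let $L_z$ be their span. Call the resulting space $X$, and define
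\[N=\{\text{root edges}\}\ \cup\bigcup_{z\text{ ordinary}}(z+L_z).\]

\begin{lem}\label{lem:near}
The matroid $N$ has critical number $c$ and is $c$-near-independent.
\end{lem}

\begin{proof}
A linear map $X\to\FF_2^{c-1}$ induces a $q$-coloring of $H$. This coloring cannot be proper, so the map vanishes on an edge of $H$. Thus $\chi(N)\geq c$.

Fix $e\in E(G_0)$, color $G_0-e$ properly by $\FF_2^{c-1}$, and take a standard extension. The ends of $e$ necessarily get the same color. Extend this coloring to a linear map $\lambda$ on $X$ that sends each vector $x_{e',F}$ to a fixed $y_0\neq0$ and vanishes on each $L_z$. For every $e'$, the value $\lambda(r_{e',i})$ is independent of $i$. Since templates consist of vectors of even weight, $\lambda$ equals $y_0$ on $x_{e',F}+F\cdot r_{e'}$. So $N\cap\ker\lambda=\{r_{e,1},\dots,r_{e,K}\}$. This set is independent, so some linear functional equals $1$ on all of it, and $\chi(N)=c$.

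The map $\lambda$ is onto when restricted to $\langle N\rangle$, because $H$ contains a $K_q$ of non-root edges. Let $U$ and $U'$ be the preimages of $\{0\}$ and $\{0,y_0\}$ in $\langle N\rangle$. A circuit of $N\cap U'$ has a positive even number of elements outside $U$. If it has exactly two, their sum is the sum of the root edges in the circuit. By construction, two distinct non-root elements of $N$ differ by a sum of root edges only if they lie in the same set $x_{e',F}+F\cdot r_{e'}$. The number of root edges is then even, and hence so is the size of the circuit.
\end{proof}

\subsection{Computing the Threshold}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:near} and the next two propositions.

\begin{prop}
$\theta(N)\geq\rho$.
\end{prop}

\begin{proof}
Apply the Lifting Lemma with $g=K$, and let $A$ be the lift of the set $A_0$ from Proposition~\ref{prop:templates}(a). Then no tuple of elements of $S$ carries a member of $\cT$ in $A$. Put
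\[M=(S\times\{0\})\cup\big(A\times(\FF_2^{c-1}\setminus\{0\})\big).\]
We have $\chi(M)>C$ and $\mu(M)\geq(1-\eps)\rho$, so it suffices to show that $M$ is $N$-free.

Suppose not. Extend an embedding linearly to $X$, and let $\lambda:X\to\FF_2^{c-1}$ be its second component. If $\lambda(z)=0$ for an ordinary element $z$, then the affine space $z+(L_z\cap\ker\lambda)$, of dimension at least $2$, maps injectively into $S\times\{0\}$. This is impossible, as any four elements of $S$ are independent. So every ordinary element maps into $A\times(\FF_2^{c-1}\setminus\{0\})$.

In particular, $\lambda$ colors $H$ properly on the non-root edges, and each clone has the color of its original. Some edge $e$ of $G_0$ has ends of the same color, so $r_{e,1},\dots,r_{e,K}$ all map into $S\times\{0\}$. The first components of their images are distinct and carry $\cF_e$ in $A$, a contradiction.
\end{proof}

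\begin{prop}
$\theta(N)\leq\rho$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$. Let $M\subseteq V=\FF_2^n$ have $\mu(M)\geq\rho+5\delta$, and suppose that $\chi(M)$, and hence $n$, is sufficiently large. We construct a linear injection $\iota:X\to V$ with $\iota(N)\subseteq M$, one part of a basis at a time.

Put $D=\dim X$, and let $Y$ be the union of the $D$-dimensional affine subspaces contained in $M$. The matroid $M\setminus Y$ is $\BB(D+1,1)$-free, so $\mu(Y)\geq\rho+4\delta$ by Theorem~\ref{thm:ES}. Put $s=|E(H)|$ and $\eps=\delta^s/(2s)$. Apply Theorem~\ref{thm:green} to $Y$ to obtain a subspace $W$ of codimension at most $T=T(\eps)$. Let $R\subseteq V/W$ be the set of cosets on which $Y$ is $\eps$-uniform and has relative density at least $\delta$. These cosets contain at least $(\rho+2\delta)2^n$ points of $Y$.

We use the following form of the Bose-Burton theorem. If $\mu(R)>1-2^{1-t}$, then some linear map $\FF_2^t\to V/W$ takes every nonzero vector into $R$. Indeed, the image of the $i$th basis vector only has to lie in $2^{i-1}$ given translates of $R$, and these have a common point.

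There are two cases. In each we obtain a map $\kappa:V(H)\to V/W$ with $\kappa(a)+\kappa(b)\in R$ for every non-root edge $ab$.

\emph{Case 1}: $Y$ has relative density at most $\alpha+\delta$ on every coset of $W$.

Then $\rho+2\delta\leq(\alpha+\delta)\mu(R)$, so $\mu(R)>\rho/\alpha=1-2^{1-c}$. Since $2^c\geq q+1$, we can color $G_0$ properly by $\FF_2^c$. Let $\kappa$ be a standard extension composed with the linear map above, for $t=c$. In this case we call every edge of $G_0$ \emph{unplaced}.

\emph{Case 2}: $Y$ has relative density greater than $\alpha+\delta$ on some coset $W'$ of $W$.

Let $m$ be given by Proposition~\ref{prop:templates}(b) for $\delta/2$. By \eqref{eq:rank} there is a linearly independent tuple $y=(y_1,\dots,y_m)$ in $M\cap W$. For $x\in W'$, let
\[B_x=\{\omega\in\FF_2^m:x+\omega\cdot y\in Y\}.\]
The mean of $\mu(B_x)$ exceeds $\alpha+\delta$, so $\mu(B_x)\geq\alpha+\delta/2$ for at least a $\delta/2$-fraction of $x\in W'$. Hence some set $B$ with $\mu(B)\geq\alpha+\delta/2$ equals $B_x$ for at least $\delta2^{-2^m-1}|W|>2^{m+D}$ values of $x$.

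Some $K$ basis vectors, with indices $i_1,\dots,i_K$, carry a template $\cF_{e_0}$ in $B$. Let $\omega_F$ be the translation used for $F\in\cF_{e_0}$. Choose points $x_F$ with $B_{x_F}=B$ that are linearly independent modulo $\langle y_1,\dots,y_m\rangle$, and set
\[\iota(r_{e_0,j})=y_{i_j},\qquad\iota(x_{e_0,F})=x_F+\omega_F\cdot y.\]
These images are independent. The root edges of $e_0$ map into $M$, and the sets $x_{e_0,F}+F\cdot r_{e_0}$ map into $Y$.

We have $\mu(R)>\rho\geq1-2^{2-c}$. Color $G_0-e_0$ properly by $\FF_2^{c-1}$, and let $\kappa$ be a standard extension composed with the linear map above, for $t=c-1$. The ends of $e_0$ get the same color. So each root edge $ab$ of $e_0$ has $\kappa(a)+\kappa(b)=W$, which is the coset containing its image. We call the edges of $G_0$ other than $e_0$ \emph{unplaced}.

\medskip
The rest of the argument is common to both cases. For an unplaced edge $e$, all its root edges $ab$ have the same coset $\kappa(a)+\kappa(b)$, and this coset belongs to $R$. It contains at least $\delta2^{n-T}$ points of $Y$, so by Theorem~\ref{thm:ES} it contains a $D$-dimensional affine subspace $Z\subseteq Y$. Choose the images of the $r_{e,i}$ and the $x_{e,F}$ in $Z$, each outside the span of all earlier images. This is possible because that span has dimension less than $D$. Each point of $x_{e,F}+F\cdot r_e$ maps to a sum of an odd number of points of $Z$, and so maps into $Z\subseteq Y$.

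All root edges now have images in $M$, in the cosets prescribed by $\kappa$. Choose the images of the vertices of $H$ at random as in Lemma~\ref{lem:count}. With probability at least $\delta^s/2$, every non-root edge maps into $Y$. To check injectivity, note that $\FF_2^{V(H)}$ has a basis consisting of the root edges, one end of each root edge, and the vertices on no root edge. The images of the vertices in this basis are chosen independently and uniformly from cosets of $W$. So a linear dependence arises with probability at most $D2^D/|W|$, which is less than $\delta^s/2$ for large $n$. Fix an outcome in which every non-root edge maps into $Y$ and $\iota$ is still injective.

Every ordinary element $z$ now has $\iota(z)\in Y$, so $\iota(z)+U_z\subseteq M$ for some $D$-dimensional subspace $U_z$. Choose the images of the basis vectors of each $L_z$ in $U_z$, again outside the span of all earlier images. The resulting map is injective and takes $N$ into $M$.
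\end{proof}

\section{Future Steps}

Within the family $N_{\ell,c,k}$, only for $k=2$ do we not know whether the value predicted by Geelen and Nelson is correct. Already for $c=2$ it would be interesting to decide whether $\theta(N_{\ell,2,2})=\frac14$ for all $\ell$. For large $k$, Theorem~\ref{thm:family} gives $\Delta=2^{-\Theta(k)}$, and any improvement to the exponent in Theorem~\ref{thm:EIL} would narrow the remaining gap.

We also do not have a formula for $\theta(N)$ in general, and Theorem~\ref{thm:main} suggests that one should not expect a simple one. Two more limited questions seem natural. The first is whether a critical threshold can be irrational. The second is which matroids of critical number $2$ have threshold $0$. Near-independence is necessary for this by Theorem~\ref{thm:GN}, but Section~\ref{sec:main} shows that it is not sufficient.

\end{document}
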